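\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}_k}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global gradient estimates for Hessian equations]{Sharp global gradient estimates for Hessian equations and KPZ-type problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2\le k\le N$ and let $\Omega\subset\R^N$ be a smooth, bounded, uniformly $(k-1)$-convex domain. We find the optimal integrability, up to the boundary, of the gradient of the solution to the $k$-Hessian equation $F_k[u]=g$ with zero boundary values. If $g\in L^m(\Omega)$ and $1<m<\frac{N+1}{2}$, then $\nabla u\in L^p(\Omega)$ with $\frac kp=\frac1m-\frac2{N+1}$. If $g$ belongs to the Lorentz space $L^{\frac{N+1}2,\frac{N+1}{2N}}(\Omega)$, then $u$ is globally Lipschitz. These exponents are sharp in every such domain, and they are strictly worse than the interior ones. As an application, we solve
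\[
F_k[u]=b(x)|\nabla u|^q+\lambda f(x)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
for $q>k$, small $\lambda>0$ and $f\in L^m(\Omega)$ with $m>1$ and $m\ge\frac{(N+1)(q-k)}{2q}$. For $q\ge k+1$, we show that below this threshold there may be no solution for any $\lambda>0$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper is concerned with deterministic Kardar--Parisi--Zhang type problems driven by the $k$-Hessian operator,
\begin{equation}\tag{KPZ}\label{KPZ}
\left\{\begin{aligned}
F_k[u]&=b(x)|\nabla u|^q+\lambda f(x), &&\text{in }\Omega,\\
u&=0,&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
and with the regularity up to the boundary for the underlying problem
\begin{equation}\label{P}
\left\{\begin{aligned}
F_k[u]&=g, &&\text{in }\Omega,\\
u&=0,&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $F_k[u]=S_k(D^2u)$ is the sum of the principal $k\times k$ minors of $D^2u$, so that $F_N$ is the Monge--Amp\`ere operator. Throughout, $2\le k\le N$ and $\Omega\subset\R^N$ is a bounded $C^\infty$ domain which is \emph{uniformly $(k-1)$-convex}: the first $k-1$ elementary symmetric functions of the principal curvatures of $\partial\Omega$ are positive. This is the class of domains in which \eqref{P} is classically solvable \cite{CNS}.

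The analogue of \eqref{KPZ} is well understood for the Laplacian \cite{HMV} and the $p$-Laplacian \cite{Ph}. For the fractional Laplacian with nonlocal gradient terms it was studied by Abdellaoui, Fern\'andez, Leonori and Younes \cite{AFLY}. They bound the gradient term pointwise by potentials of the datum, with additional factors that account for the boundary. This gives a \emph{global} Calder\'on--Zygmund estimate and the compactness of the solution map on $L^1$, and Schauder's theorem then produces a solution.

For Hessian equations, the global estimate required by this scheme has been missing. Weak solutions with integrable or measure data were developed by Trudinger \cite{Tr97} and Trudinger and Wang \cite{TW}, who proved in particular that $\nabla u\in L^p_{\rm loc}$ for $p<\frac{Nk}{N-k}$. Labutin \cite{La} and Phuc and Verbitsky \cite{PV} estimated $u$ itself by Wolff potentials. Very recently, He \cite{He} and Liu, Ma and Zang \cite{LMZ} obtained \emph{interior} potential estimates for the gradient. For $g\in L^m$, estimates of this kind give
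\begin{equation}\label{interior-exp}
\nabla u\in L^p_{\rm loc}(\Omega)\ \text{ with }\ \frac kp=\frac1m-\frac kN\quad\text{if }1<m<\frac Nk,\qquad \nabla u\in L^\infty_{\rm loc}(\Omega)\quad\text{if }m>\frac Nk .
\end{equation}
Ma and Wang \cite{MW} used them to treat gradient source terms with measure data, under conditions expressed by capacities of order $k$ and exponent $q/(q-k)$. The boundary theory, from \cite{CNS,Tr95} to the recent second order estimates of Lyu \cite{Lyu}, deals instead with bounded right-hand sides. As far as we know, the global integrability of $\nabla u$ for $g\in L^m(\Omega)$ had not been determined for any $k\ge2$, nor had the values of $m$ for which $u$ is globally Lipschitz. We settle both questions, and the answer is not \eqref{interior-exp}.

We study \eqref{KPZ} under the assumptions
\begin{equation}\tag{A}\label{A}
q>k,\qquad 0\le b\in L^\infty(\Omega),\qquad 0\le f\in L^m(\Omega)\ \text{ for some }1\le m<\infty .
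\end{equation}
A smooth function is \emph{admissible} if $F_j[u]>0$ for $j=1,\dots,k$. For positive $g\in C^\infty(\overline\Omega)$, the \emph{classical solution} to \eqref{P} is the unique admissible one. In the spirit of \cite{Tr97}, we define weak solutions by approximation.

\begin{definition}
Let $0\le g\in L^1(\Omega)$. The \emph{weak solution} to \eqref{P}, denoted by $\G[g]$, is the limit in $L^1(\Omega)$ of the classical solutions with positive data $g_n\in C^\infty(\overline\Omega)$ such that $g_n\to g$ in $L^1(\Omega)$. A \emph{weak solution} to \eqref{KPZ} is a function $u\in W_0^{1,q}(\Omega)$ such that $u=\G[b|\nabla u|^q+\lambda f]$.
\end{definition}

By Proposition \ref{solmap}, $\G[g]$ is well defined and its Hessian measure, in the sense of \cite{TW}, is $g\,dx$. Let $g^*$ be the decreasing rearrangement of $g$, let $g^{**}(\sigma)=\sigma^{-1}\int_0^\sigma g^*$, and set
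\[
\alpha:=\frac2{N+1},\qquad \gamma:=\frac1{2-\alpha}=\frac{N+1}{2N},\qquad p(m):=\frac{km}{1-\alpha m}\quad\Big(1\le m<\frac{N+1}2\Big).
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $0\le g\in L^1(\Omega)$ and $u=\G[g]$. Then $u\in W_0^{1,1}(\Omega)$ and there is $C=C(N,k,\Omega)$ such that
\begin{equation}\label{rearr}
|\nabla u|^*(\sigma)\le C\left(\int_\sigma^\infty\big(y^\alpha g^{**}(y)\big)^\gamma\,\frac{dy}y\right)^{\frac1{k\gamma}}\qquad\text{for all }\sigma>0 .
\end{equation}
In particular:
\begin{itemize}
\item[(i)] $\|\nabla u\|_{L^{p(1),\infty}(\Omega)}\le C\|g\|_{L^1(\Omega)}^{1/k}$, where $p(1)=\frac{k(N+1)}{N-1}$;
\item[(ii)] $\|\nabla u\|_{L^{p(m)}(\Omega)}\le C_m\|g\|_{L^m(\Omega)}^{1/k}$ for $1<m<\frac{N+1}2$;
\item[(iii)] $\|\nabla u\|_{L^\infty(\Omega)}\le C\|g\|_{L^{\frac{N+1}2,\frac{N+1}{2N}}(\Omega)}^{1/k}$. Thus $u$ is Lipschitz in $\overline\Omega$ if $g\in L^m(\Omega)$ with $m>\frac{N+1}2$.
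\end{itemize}
\end{theorem}

None of these exponents can be improved, whatever the domain.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] If $1\le m<\frac{N+1}2$ and $p>p(m)$, there is $0\le g\in L^m(\Omega)$ such that $\nabla\G[g]\notin L^p(\Omega)$.
\item[(ii)] If $\nu>\frac{N+1}{2N}$, there is $0\le g\in L^{\frac{N+1}2,\nu}(\Omega)$ such that $\nabla\G[g]\notin L^\infty(\Omega)$.
\end{itemize}
\end{theorem}

Since $\frac2{N+1}<\frac kN$, regularity is always lost at the boundary. This does not happen for the Laplacian or the $p$-Laplacian in smooth domains; see \cite{CM} for gradient estimates by rearrangements in that setting. The reason is geometric. Where $u$ has slope $t$ at $\partial\Omega$, the curvature forces tangential second derivatives of order $t$. The natural cell at distance $d$ from the boundary is therefore a cap of size $\sqrt d\times\dots\times\sqrt d\times d$, whose volume is $d^{(N+1)/2}$.

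We now turn to \eqref{KPZ} and set
\[
m_\star:=\frac{(N+1)(q-k)}{2q}.
\]

\begin{theorem}\label{exist}
Assume \eqref{A}, and that either $m>1$ and $m\ge m_\star$, or $m=1>m_\star$. Then there is $\lambda_\star>0$ such that \eqref{KPZ} has a weak solution $u\in W^{1,qm}_0(\Omega)$ for every $0<\lambda\le\lambda_\star$. If $m>\frac{N+1}2$, then $u$ is Lipschitz in $\overline\Omega$.
\end{theorem}

The proofs follow the plan of \cite{AFLY}. We bound $|\nabla u|$ pointwise by an interior potential plus a boundary term, deduce the global estimate and the compactness of $\G$, and apply Schauder's theorem to a ball of a strong norm endowed with a weaker topology. In \cite{AFLY} the boundary term is read off the Green function, which has no counterpart here. Its replacement is Lemma \ref{key}, the main new ingredient. There we compare $u$ with a family of barriers along which the linearized operator is strongly anisotropic, and we use the Sobolev inequality at the corresponding scale.

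The restrictions on $\lambda$ and $m$ in Theorem \ref{exist} are both needed.

\begin{theorem}\label{nonexist}
Let $q>k$ and $b\in L^\infty(\Omega)$ with $b\ge b_1>0$.
\begin{itemize}
\item[(i)] If $0\le f\in L^1(\Omega)$ and $f\not\equiv0$, then \eqref{KPZ} has no weak solution for $\lambda$ large.
\item[(ii)] If $1\le m<m_\star$, there is $0\le f\in L^m(\Omega)$ such that, for every $\lambda>0$, \eqref{KPZ} has no weak solution in $W^{1,qm}_0(\Omega)$. If moreover $q\ge k+1$, it has no weak solution at all.
\end{itemize}
\end{theorem}

Part (i) is an interior fact, in line with \cite{AFLY,HMV,MW}, whereas (ii) is a boundary phenomenon. By the Sobolev embedding, every $f\in L^m(\Omega)$ with $m>\max\{1,\frac{N(q-k)}{kq}\}$ is dominated by a multiple of the Bessel capacity of order $k$ and exponent $q/(q-k)$. Since $\frac{N(q-k)}{kq}<m_\star$, this capacitary condition does not ensure solvability for data that reach the boundary.

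\begin{remark}
If $2k\ge N-1$, in particular for the Monge--Amp\`ere equation, $m_\star>1$ already implies $q>k+1$. In the remaining range $k<q<k+1$, we do not know whether solutions outside $W_0^{1,qm}(\Omega)$ can exist for all small data when $m<m_\star$.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{tools} gathers the background material. Section \ref{reg} contains the proof of Theorem \ref{main} and the compactness of the solution map. Theorem \ref{exist} is proved in Section \ref{ex}, and Theorems \ref{nonexist} and \ref{sharp} in Section \ref{nonex}.

\section{Function spaces and tools}\label{tools}

\noindent Unless otherwise stated, $C$ and $c$ are positive constants depending only on $N$, $k$, $\Omega$ and the exponents involved. Functions on $\Omega$ are extended by zero, $\delta(x):=\operatorname{dist}(x,\partial\Omega)$, and $\eta_\eps$ is a standard mollifier.

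We begin with rearrangements, for which we refer to \cite{BS}. The map $g\mapsto g^{**}$ is subadditive and $\sigma g^{**}(\sigma)$ is nondecreasing. Also, $\int_E|g|\le\sigma g^{**}(\sigma)\le\|g\|_{L^1}$ if $|E|\le\sigma$. The Hardy--Littlewood maximal function satisfies $(\mathcal Mg)^*\le Cg^{**}$. For $1<p<\infty$ and $0<\nu<\infty$, the Lorentz spaces are defined by
\[
\|g\|_{L^{p,\nu}}^\nu:=\int_0^\infty\big(y^{1/p}g^{**}(y)\big)^\nu\,\frac{dy}y,\qquad \|g\|_{L^{p,\infty}}:=\sup_{y>0}y^{1/p}g^{*}(y).
\]
They increase with $\nu$, $L^{p,p}=L^p$, and $L^m(\Omega)\subset L^{p,\nu}(\Omega)$ for $m>p$. If $\nu\le1$, then $\|\cdot\|^\nu_{L^{p,\nu}}$ is subadditive. Let
\[
\Phi_g(\sigma):=\left(\int_\sigma^\infty\big(y^\alpha g^{**}(y)\big)^\gamma\,\frac{dy}y\right)^{\frac1{k\gamma}} .
\]
Since $\sigma g^{**}(\sigma)$ is nondecreasing and $\frac{1-\alpha}k\le\frac12$, we have, for $0<\sigma'\le\sigma$,
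\begin{equation}\label{Phi}
\Phi_g(\sigma')\le\Big(\frac\sigma{\sigma'}\Big)^{\frac12}\Phi_g(\sigma),\qquad c\,\sup_{y\ge\sigma}y^\alpha g^{**}(y)\le\Phi_g(\sigma)^k\le C\|g\|_{L^1}\,\sigma^{\alpha-1}.
\end{equation}

Next, let $\Gamma_k$ be the open convex cone of symmetric matrices with $S_1,\dots,S_k>0$, and write $S_k^{ij}=\partial S_k/\partial A_{ij}$. We use the following facts; see \cite{Ga,CNS,TW}.
\begin{itemize}
\item[(S1)] $\overline\Gamma_k$ contains the nonnegative matrices, $S_k=0$ on $\partial\Gamma_k$, and $S_k^{1/k}$ is concave on $\overline\Gamma_k$ with $S_k^{1/k}\le S_1$. In particular $S_k(A+B)\ge S_k(A)+S_k(B)$ for $A,B\in\overline\Gamma_k$.
\item[(S2)] $(S_k^{ij}(A+B))\ge(S_k^{ij}(A))\ge0$ as matrices, for $A,B\in\overline\Gamma_k$. Indeed, by G\aa rding's inequality the polarization of $S_k$ is nonnegative on $(\overline\Gamma_k)^k$, and $\xi\otimes\xi\in\overline\Gamma_k$.
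\item[(S3)] $\sum_iS_k^{ii}=(N-k+1)S_{k-1}$, and $\partial_i\big(S_k^{ij}(D^2u)\big)=0$ for smooth $u$.
\item[(S4)] If $A=a_1I+a_2\,e\otimes e$ with $e\in\R^N$, and $|e\wedge\xi|^2:=|e|^2|\xi|^2-(e\cdot\xi)^2$, then
\begin{align*}
S_k(A)&=\tbinom Nka_1^k+\tbinom{N-1}{k-1}a_1^{k-1}a_2|e|^2,\\
S_k^{ij}(A)\xi_i\xi_j&=\tbinom{N-1}{k-1}a_1^{k-1}|\xi|^2+\tbinom{N-2}{k-2}a_1^{k-2}a_2|e\wedge\xi|^2 .
\end{align*}
\end{itemize}
Admissible functions obey the comparison principle: if $F_k[u]\ge F_k[v]$ in a bounded domain and $u\le v$ on its boundary, then $u\le v$. A function is \emph{$k$-convex} if it is locally integrable and is locally a decreasing limit of $C^2$ functions with Hessian in $\overline\Gamma_k$. Such functions are subharmonic.

\begin{proposition}\label{known}
\begin{itemize}
\item[(a)] {\rm(\cite{CNS,Tr95}; \cite[Theorem 3.2]{TW})} If $g,\varphi\in C^\infty(\overline\Omega)$ and $g>0$ in $\overline\Omega$, there is a unique admissible $u\in C^\infty(\overline\Omega)$ with $F_k[u]=g$ in $\Omega$ and $u=\varphi$ on $\partial\Omega$.
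\item[(b)] {\rm(\cite[Corollary 3.4]{TW})} If $w$ is admissible in a ball $B_R$ and $F_k[w]$ is constant, then
\[
\sup_{B_{R/2}}\big(|w|+R|\nabla w|\big)\le C(N)\fint_{B_R}|w|.
\]
\item[(c)] {\rm(\cite[Theorem 1.1 and Lemma 2.2]{TW})} Each $k$-convex $u$ has a Hessian measure, equal to $F_k[u]\,dx$ if $u\in C^2$. An $L^1_{\rm loc}$ limit of $k$-convex functions has a $k$-convex representative, and the Hessian measures converge weakly.
\end{itemize}
\end{proposition}

Finally, let $-\rho$ be the classical solution to \eqref{P} with $g=1$. By the Hopf lemma and compactness, there are $\theta,d_0\in(0,1)$ such that
\begin{equation}\label{rho}
c\,\delta\le\rho\le C\delta,\qquad |\nabla\rho|\ge c\ \text{ in }\{\rho\le2d_0\},\qquad -D^2\rho-\theta I\in\Gamma_k\ \text{ in }\overline\Omega .
\end{equation}
The flow of $\nabla\rho/|\nabla\rho|^2$ provides smooth coordinates $(z,y)\in\partial\Omega\times[0,2d_0]$ on $\{\rho\le2d_0\}$, with $y=\rho$. The $z$-directions are tangent to the level sets of $\rho$, so that
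\begin{equation}\label{collar}
|\partial_y\zeta|\le C|\nabla\zeta|,\qquad|\nabla_z\zeta|\le C|\nabla\rho\wedge\nabla\zeta| .
\end{equation}
All volumes of boundary layers below are computed in these coordinates.

\section{Global regularity results}\label{reg}

\noindent We first work with a classical solution $u$ to \eqref{P} and estimate the bounded nonnegative function
\[
h:=-u/\rho .
\]

\begin{lemma}\label{key}
For all $0<s\le t$,
\begin{equation}\label{keyeq}
s^{2-\alpha}\,t^{k-2+\alpha}\,\big|\{h>t+2s\}\big|^{1-\alpha}\le C\int_{\{h>t\}}g\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Set $\eps:=s/t\le1$ and $K:=s^{-1}t^{1-k}\int_{\{h>t\}}g$. We may assume $K>0$.

\medbreak\noindent\textbf{Step 1:} \emph{An anisotropic energy estimate.} For $0<d\le d_0$, define
\[
\psi:=-t\rho-sd\,(1-e^{-\rho/d}),\qquad \zeta:=\min\Big\{1,\frac{(\psi-u)^+}{sd}\Big\}.
\]
The function $\zeta$ is Lipschitz and vanishes on $\partial\Omega$. Since $-t\rho-sd\le\psi\le-t\rho$,
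\begin{equation}\label{zeta}
\zeta=0\ \text{ in }\{h\le t\},\qquad\zeta=1\ \text{ in }\{h>t+2s\}\cap\{\rho\ge d\}.
\end{equation}
Moreover, by \eqref{rho},
\[
D^2\psi=-(t+se^{-\rho/d})D^2\rho+\frac sde^{-\rho/d}\,\nabla\rho\otimes\nabla\rho\ \in\ \theta tI+\frac sde^{-\rho/d}\,\nabla\rho\otimes\nabla\rho+\Gamma_k .
\]
Let $a^{ij}:=\int_0^1S_k^{ij}\big((1-\tau)D^2\psi+\tau D^2u\big)\,d\tau$. By (S2) and (S4),
\[
a^{ij}\xi_i\xi_j\ge\frac1kS_k^{ij}(D^2\psi)\xi_i\xi_j\ge c\,t^{k-1}\Big(|\xi|^2+\frac\eps de^{-\rho/d}|\nabla\rho\wedge\xi|^2\Big).
\]
By (S3), $g-F_k[\psi]=\partial_i\big(a^{ij}\partial_j(u-\psi)\big)$. Multiplying by $\zeta$, integrating by parts and using $F_k[\psi]\ge0$, we get $sd\int_\Omega a^{ij}\partial_i\zeta\,\partial_j\zeta\le\int_{\{h>t\}}g$. Hence
\begin{equation}\label{energy}
d\int_\Omega|\nabla\zeta|^2+\eps\int_{\{\rho<2d\}}|\nabla\rho\wedge\nabla\zeta|^2\le CK .
\end{equation}

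\medbreak\noindent\textbf{Step 2:} \emph{The estimate in one layer.} Let $E_d:=\{h>t+2s\}\cap\{d\le\rho<2d\}$. By \eqref{collar}, \eqref{energy} and the Poincar\'e inequality in the variable $y$,
\begin{equation}\label{layer}
\int_{\partial\Omega\times(0,2d)}\big(\zeta^2+\eps d\,|\nabla_z\zeta|^2+d^2|\partial_y\zeta|^2\big)\,dz\,dy\le CKd .
\end{equation}
In particular $|E_d|\le CKd$. Since $\eps d\le1$, \eqref{layer} remains true after multiplying $\zeta$ by the elements of a fixed finite partition of unity subordinate to charts of $\partial\Omega$. In each chart we rescale $z=\sqrt{\eps d}\,z'$ and $y=dy'$, with Jacobian $J=d(\eps d)^{(N-1)/2}$. The rescaled functions have squared norm at most $CKd/J$ in $H^1(\R^{N-1}\times(0,2))$.

Fix $\beta>\frac{N+1}{N-1}$ such that this space embeds in $L^{2\beta}$, which is possible because $\frac{N+1}{N-1}(N-2)<N$. Then \eqref{zeta} gives $|E_d|\le CJ(Kd/J)^\beta$. Setting $d_*:=\eps^{-1}K^{2/(N-1)}$, we have $Kd/J=(d_*/d)^{(N-1)/2}$, and therefore
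\begin{equation}\label{Ed}
|E_d|\le CKd\,\min\big\{1,(d_*/d)^{\beta_1}\big\},\qquad\beta_1:=\tfrac12(\beta-1)(N-1)>1 .
\end{equation}

\medbreak\noindent\textbf{Step 3:} \emph{Summation.} Adding \eqref{Ed} over $d=2^{-i}d_0$, $i\ge0$, we obtain
\[
\big|\{h>t+2s\}\cap\{\rho<2d_0\}\big|\le CKd_*=C\eps^{-1}K^{\frac{N+1}{N-1}} .
\]
On the other hand, \eqref{energy} with $d=d_0$, \eqref{zeta} and the Sobolev inequality in $\Omega$ give
\[
\big|\{h>t+2s\}\cap\{\rho\ge d_0\}\big|\le CK^{\frac{N+1}{N-1}}.
\]
Since $\frac{N-1}{N+1}=1-\alpha$, we conclude that $|\{h>t+2s\}|^{1-\alpha}\le C\eps^{\alpha-1}K$, which is \eqref{keyeq}.
\end{proof}

A level set argument, in the manner of \cite{Ta}, now yields the estimate for $h$.

\begin{proposition}\label{quot}
For all $\sigma>0$ we have $h^{**}(\sigma)\le C\Phi_g(\sigma)$. In particular,
\begin{equation}\label{L1}
\|u\|_{L^1(\Omega)}\le C\|g\|_{L^1(\Omega)}^{1/k}.
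\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma_j:=2^{-j}|\Omega|$ and $t_j:=h^*(\sigma_j)$, so that $t_0=0$. If $t_{j+1}>t_j$, apply Lemma \ref{key} with $s=\frac14(t_{j+1}-t_j)$ and $t=t_j+s$. We have $t\ge\frac14t_{j+1}$ and $|\{h>t\}|\le\sigma_j$. Also $|\{h>t+2s\}|>\sigma_{j+1}$, because $t+2s<t_{j+1}$. Thus
\[
(t_{j+1}-t_j)^{2-\alpha}\,t_{j+1}^{k-2+\alpha}\le C\sigma_j^\alpha g^{**}(\sigma_j).
\]
We raise this inequality to the power $\gamma$. As $k\gamma>1$, it follows that
\[
t_{j+1}^{k\gamma}-t_j^{k\gamma}\le k\gamma\,t_{j+1}^{k\gamma-1}(t_{j+1}-t_j)\le C\big(\sigma_j^\alpha g^{**}(\sigma_j)\big)^\gamma\le C\int_{\sigma_j}^{2\sigma_j}\big(y^\alpha g^{**}(y)\big)^\gamma\,\frac{dy}y .
\]
The resulting bound is trivial if $t_{j+1}=t_j$. Summing over $j\le i$, we find $h^*(\sigma)\le t_{i+1}\le C\Phi_g(\sigma)$ for $\sigma_{i+1}\le\sigma<\sigma_i$. Both assertions now follow from \eqref{Phi}.
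\end{proof}

To pass from $h$ to $\nabla u$ we need an interior potential estimate. Estimates of this type are due to \cite{He,LMZ}, and we claim no novelty for Proposition \ref{int}. We only need smooth solutions, for which we include a short proof. It combines the doubling of variables of Ishii and Lions \cite{IL} with successive replacements, as in \cite{La,DM}.

\begin{lemma}\label{lip}
Let $w\in C^2(\overline B_R)$ be admissible with $F_k[w]$ constant. Let $L\ge0$ and $\omega>0$, and assume that $w(x)-w(y)\le L|x-y|+\omega R$ for all $x,y\in\overline B_R$. Then $|\nabla w|\le L+17N\omega$ in $B_{R/2}$.
\end{lemma}

\begin{proof}
Given a unit vector $e$, let $P:=I-2e\otimes e$. We first check that
\begin{equation}\label{alg}
X\in\Gamma_k,\quad Xe\cdot e\le0\quad\Longrightarrow\quad S_k^{ij}(X)e_ie_j\ge S_{k-1}(X).
\end{equation}
Indeed, the left-hand side equals $S_{k-1}(X')$, where $X':=\frac12(X+PXP)-(Xe\cdot e)\,e\otimes e$ is the compression of $X$ to $e^\perp$. By (S1) for $S_{k-1}$, we have $S_{k-1}(X')\ge S_{k-1}(\frac12(X+PXP))\ge S_{k-1}(X)$.

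By scaling, let $R=1$. Fix $x_0\in B_{1/2}$, put $A:=17N$, and consider
\[
\Psi(x,y):=w(x)-w(y)-L|x-y|-A\omega\big(|x-y|-|x-y|^2\big)-16\omega|y-x_0|^2
\]
on the set $\{|y-x_0|\le\frac14,\ |x-y|\le\frac14\}$. It suffices to show that $\Psi\le0$, and then to take $y=x_0$. By hypothesis, $\Psi\le0$ on the boundary of this set and on $\{x=y\}$. Suppose that $\Psi$ has a positive maximum at $(x,y)$, and let $e=\frac{x-y}{|x-y|}$, $X=D^2w(x)$ and $Y=D^2w(y)$. The second derivatives of $\Psi$ in the directions $(e,0)$ and $(\xi,P\xi)$ are nonpositive, which gives
\[
Xe\cdot e\le-2A\omega,\qquad PYP\ge X+8A\omega\,e\otimes e-32\omega I .
\]
For $\tau\in[0,1]$, let $X_\tau:=X+\tau\omega(2A\,e\otimes e-32I)$. Then $X_\tau e\cdot e\le0$. As long as $X_\tau\in\Gamma_k$, \eqref{alg} and (S3) give
\[
\frac{d}{d\tau}S_k(X_\tau)\ge\omega(2A-32N)S_{k-1}(X_\tau)>0.
\]
Hence $X_\tau$ never reaches $\partial\Gamma_k$, and $S_k(Y)=S_k(PYP)\ge S_k(X_1)>S_k(X)$. This is impossible, because $F_k[w]$ is constant.
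\end{proof}

\begin{proposition}\label{int}
Let $u\in C^\infty(\overline B_R(x))$ be admissible and $g=F_k[u]$. Let $r_j:=2^{-j}R$, $B^j:=B_{r_j}(x)$ and $a_j:=\big(r_j^{k-N}\int_{B^j}g\big)^{1/k}$. Then, with $C=C(N,k)$,
\[
|\nabla u(x)|\le C\sum_{j\ge0}a_j+\frac CR\fint_{B_R(x)}|u| .
\]
\end{proposition}

\begin{proof}
Let $\eps:=\min g>0$. Let $w_j$, $v_j$ and $z_j$ be the admissible solutions to
\[
\begin{cases}F_k[w_j]=\eps&\text{in }B^j,\\ w_j=u&\text{on }\partial B^j,\end{cases}\qquad
\begin{cases}F_k[v_j]=g&\text{in }B^j,\\ v_j=0&\text{on }\partial B^j,\end{cases}\qquad
\begin{cases}F_k[z_j]=\eps&\text{in }B^{j+1},\\ z_j=v_j&\text{on }\partial B^{j+1}.\end{cases}
\]
By (S1) and comparison, $w_j+v_j\le u\le w_j$ in $B^j$. It follows in the same way that
\[
v_j\le z_j\le0\qquad\text{and}\qquad w_j+z_j\le w_{j+1}\le w_j\qquad\text{in }B^{j+1}.
\]
Rescaling \eqref{L1} from the unit ball, we get $\fint_{B^j}|v_j|\le Cr_ja_j$. Proposition \ref{known}(b), applied to $z_j$, then shows that $|w_{j+1}-w_j|\le Cr_ja_j$ in $B^{j+2}$.

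Put $L_j:=\sup_{B^{j+2}}|\nabla w_j|$. Lemma \ref{lip}, applied to $w_{j+1}$ in $B^{j+2}$, gives $L_{j+1}\le L_j+Ca_j$. Proposition \ref{known}(b) gives $L_0\le Ca_0+CR^{-1}\fint_{B^0}|u|$. Since $u$ is differentiable at $x$,
\[
|\nabla u(x)|\le C\liminf_{j\to\infty}\frac1{r_j}\fint_{B^{j+2}}|u-w_j(x)|\le C\liminf_{j\to\infty}(a_j+L_j),
\]
and the result follows.
\end{proof}

\begin{proposition}\label{classical}
Estimate \eqref{rearr} holds for classical solutions to \eqref{P}.
\end{proposition}

\begin{proof}
Proposition \ref{int} with $R=\delta(x)/2$ gives the pointwise bound
\begin{equation}\label{pointwise}
|\nabla u|\le C\,\W g+C\,\mathcal Mh\quad\text{in }\Omega,\qquad \W g(x):=\int_0^{\operatorname{diam}\Omega}\Big(r^{k-N}\int_{B_r(x)}g\Big)^{\frac1k}\frac{dr}r .
\end{equation}
By Proposition \ref{quot}, $(\mathcal Mh)^*\le C\Phi_g$. To estimate the subadditive operator $\W$, note that
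\[
\|g*\mathbf 1_{B_r}\|_{L^{1/(1-\alpha)}}\le Cr^{N(1-\alpha)}\|g\|_{L^1},\qquad \|g*\mathbf 1_{B_r}\|_{L^\infty}\le Cr^{N(1-\alpha)}\sup_{y>0}y^\alpha g^{**}(y).
\]
As $N\alpha<2\le k$, the function $r^{-N\alpha/k}$ is integrable near $0$. Hence Minkowski's inequality gives
\[
\|\W g\|^k_{L^{k/(1-\alpha)}}\le C\|g\|_{L^1},\qquad\|\W g\|^k_{L^\infty}\le C\sup_{y>0}y^\alpha g^{**}(y).
\]
Given $\sigma>0$, we apply the first bound to $g_1:=(g-g^*(\sigma))^+$ and the second to $g_2:=\min\{g,g^*(\sigma)\}$. Since $\|g_1\|_{L^1}\le\sigma g^{**}(\sigma)$, Chebyshev's inequality and \eqref{Phi} yield
\[
(\W g)^*(\sigma)\le(\W g_1)^*(\sigma)+\|\W g_2\|_{L^\infty}\le C\Big(\sup_{y\ge\sigma}y^\alpha g^{**}(y)\Big)^{\frac1k}\le C\Phi_g(\sigma).
\]
Therefore $|\nabla u|^*(\sigma)\le C\Phi_g(\sigma/2)\le C\Phi_g(\sigma)$.
\end{proof}

We can now construct the solution map on the cone $L^1_+(\Omega)$ of nonnegative integrable functions.

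\begin{proposition}\label{solmap}
Let $1\le p<p(1)$. The map $\G:L^1_+(\Omega)\to W_0^{1,p}(\Omega)$ is well defined, continuous and compact. Moreover, $\G[g]$ is nonpositive and $k$-convex, with Hessian measure $g\,dx$.
\end{proposition}

\begin{proof}
Let $u_1,u_2$ be classical solutions with data $g_1,g_2$, and let $v$ be the one with datum $((g_1-g_2)^2+\eps^2)^{1/2}$. By (S1) and comparison, $u_1+v\le u_2$ and $u_2+v\le u_1$. Applying \eqref{L1} to $v$ and letting $\eps\to0$, we get
\[
\|u_1-u_2\|_{L^1(\Omega)}\le C\|g_1-g_2\|_{L^1(\Omega)}^{1/k}.
\]
Thus $\G$ is well defined and continuous with values in $L^1(\Omega)$. The last assertion follows from Proposition \ref{known}(c).

By Proposition \ref{classical}, \eqref{Phi} and weak lower semicontinuity, $\|\G[g]\|_{W_0^{1,p}(\Omega)}\le C\|g\|_{L^1}^{1/k}$ for every $p<p(1)$. Hence, if $(g_n)_n$ is bounded in $L^1_+(\Omega)$, a subsequence of $u_n=\G[g_n]$ converges in $L^1(\Omega)$. These functions are subharmonic, so $\Delta u_n$ is locally bounded in the space of measures and $\nabla u_n$ converges in $L^1_{\rm loc}(\Omega)$. By the uniform bound, the convergence holds in $W_0^{1,p}(\Omega)$ for every $p<p(1)$. This proves compactness. Continuity in $W_0^{1,p}(\Omega)$ follows from compactness and continuity in $L^1(\Omega)$.
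\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g_n:=g*\eta_{1/n}+1/n$ in $\overline\Omega$. Then $g_n^{**}\le g^{**}+n^{-1}\mathbf 1_\Omega^{**}$, so $\limsup_n\Phi_{g_n}\le\Phi_g$. By Proposition \ref{solmap}, a subsequence of $\nabla\G[g_n]$ converges a.e.\ to $\nabla u$. Thus \eqref{rearr} follows from Proposition \ref{classical} and the Fatou property of rearrangements.

Part (i) follows from \eqref{Phi}, and part (iii) by letting $\sigma\to0$. For (ii), let $p=p(m)$, so that $\alpha+k/p=1/m$. Hardy's inequality with exponent $p/(k\gamma)>1$ gives
\[
\int_0^\infty\Phi_g(\sigma)^p\,d\sigma\le C\int_0^\infty\big(y^\alpha g^{**}(y)\big)^{p/k}dy=C\|g\|_{L^{m,p/k}}^{p/k}\le C\|g\|_{L^m}^{p/k},
\]
where we used that $p/k>m$.
\end{proof}

\begin{remark}
Nonzero boundary values cause no further loss. Let $u$ be the solution in Proposition \ref{known}(a) and $M:=C\|\varphi\|_{C^2(\overline\Omega)}$. By \eqref{rho} and comparison, $\G[g]+\varphi-M\rho\le u\le\varphi+M\rho$. Applying Proposition \ref{int} to $u-\varphi(x)$, we obtain \eqref{rearr} with the additional term $C\|\varphi\|_{C^2(\overline\Omega)}$ on the right-hand side.
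\end{remark}

\section{Existence results}\label{ex}

\noindent With Theorem \ref{main} and Proposition \ref{solmap}, the fixed point argument of \cite{AFLY} carries over to \eqref{KPZ}.

\begin{proof}[Proof of Theorem \ref{exist}]
If $m>1$, set $p:=qm$. For $m<\frac{N+1}2$, the condition $m\ge m_\star$ is equivalent to $qm\le p(m)$. For $m\ge\frac{N+1}2$, Theorem \ref{main}(ii) covers every finite exponent. If $m=1>m_\star$, then $q<p(1)$ and we fix $p\in(q,p(1))$. In all cases $p>q$, $p\ge qm$, and there is $C_0$ such that
\begin{equation}\label{C0}
\|\nabla\G[g]\|^k_{L^p(\Omega)}\le C_0\|g\|_{L^m(\Omega)}\qquad\text{for all }0\le g\in L^m(\Omega).
\end{equation}
Let $C_1:=\|b\|_{L^\infty}|\Omega|^{\frac1m-\frac qp}$. Since $q>k$, we can choose $\ell>0$, and then $\lambda_\star>0$, so that
\[
2C_0C_1\ell^{q-k}\le1,\qquad2C_0\lambda_\star\|f\|_{L^m}\le\ell^k .
\]
The set
\[
E:=\big\{v\in W_0^{1,1}(\Omega):\|\nabla v\|_{L^p(\Omega)}\le\ell\big\}
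\]
is closed, bounded and convex in $W_0^{1,1}(\Omega)$. For $0<\lambda\le\lambda_\star$ and $v\in E$, define $Tv:=\G[b|\nabla v|^q+\lambda f]$.

By \eqref{C0} and H\"older's inequality, $\|\nabla Tv\|_{L^p}^k\le C_0(C_1\ell^q+\lambda\|f\|_{L^m})\le\ell^k$. Hence $T(E)\subset E$. The data $b|\nabla v|^q+\lambda f$ are bounded in $L^1(\Omega)$, so $T(E)$ is relatively compact by Proposition \ref{solmap}. If $v_n\to v$ in $E$, then $\nabla v_n\to\nabla v$ in $L^q(\Omega)$, by interpolation between $L^1$ and $L^p$. The data then converge in $L^1(\Omega)$, and $Tv_n\to Tv$ by Proposition \ref{solmap}.

Schauder's theorem gives a fixed point $u\in E$, which is a weak solution to \eqref{KPZ}. Its right-hand side belongs to $L^m(\Omega)$, so the last assertion follows from Theorem \ref{main}(iii).
\end{proof}

\section{Non-existence results}\label{nonex}

\noindent We start with two lemmas. The first one allows us to argue pointwise with weak solutions.

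\begin{lemma}\label{moll}
Let $u=\G[g]$ and $u_\eps:=u*\eta_\eps$. In $\{\delta>\eps\}$ we have $D^2u_\eps\in\overline\Gamma_k$ and $F_k[u_\eps]^{1/k}\ge g^{1/k}*\eta_\eps$.
\end{lemma}

\begin{proof}
For classical solutions this is Jensen's inequality, by (S1). If $g_n\to g$ in $L^1(\Omega)$, then $g_n^{1/k}\to g^{1/k}$ in $L^1(\Omega)$ and $\G[g_n]*\eta_\eps\to u_\eps$ in $C^2$. So the assertion passes to the limit.
\end{proof}

From now on we assume that $0\in\partial\Omega$ and set, for $a,d>0$,
\[
f_a(x):=\big(\rho(x)+|x|^2\big)^{-a},\qquad Q_d:=\big\{x\in\Omega:|\rho(x)-d|\le d/4,\ |x|^2\le d\big\}.
\]
For small $d$, both $Q_d$ and $\{\rho+|x|^2<d\}$ have measure comparable to $d^{1/\alpha}$. In particular, $f_a\in L^m(\Omega)$ if $a<\frac1{\alpha m}$.

\begin{lemma}\label{cap}
Let $g\in L^1_+(\Omega)$ satisfy $g\ge\lambda f_a$ with $\lambda>0$, and let $u=\G[g]$. For $0<d\le d_0$ and all sufficiently small $\eps$,
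\begin{equation}\label{tau}
u_\eps\le-\tau_d\quad\text{in }Q_d,\qquad\text{where }\ \tau_d:=c\,\lambda^{1/k}d^{\,1-(a-1)/k}.
\end{equation}
Consequently, $\nabla u\notin L^p(\Omega)$ if $p>1$ and $a>1+\frac k{\alpha p}$.
\end{lemma}

\begin{proof}
For $\tau>0$, let
\[
P:=\tau\Big(\frac{|x|^2}d+4\Big(\frac\rho d-1\Big)^2-2\Big),\qquad U:=\{x\in\Omega:P<0\}.
\]
Then $\overline U\subset\Omega$ and $\rho+|x|^2<4d$ in $\overline U$. By Lemma \ref{moll}, $F_k[u_\eps]\ge\lambda(4d)^{-a}$ in $U$ for small $\eps$. Also, $u_\eps\le0=P$ on $\partial U$. At an interior maximum point of $u_\eps-P$ we would have
\[
D^2u_\eps\le D^2P\le C\tau\big(d^{-1}I+d^{-2}\nabla\rho\otimes\nabla\rho\big),
\]
and hence $F_k[u_\eps]\le C\tau^kd^{-k-1}$ by (S1) and (S4). This is impossible if $\tau^k=c\lambda d^{k+1-a}$ with $c$ small. For this $\tau$ we get $u_\eps\le P$ in $U$. Since $P\le-\frac34\tau$ in $Q_d$, \eqref{tau} follows.

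Letting $\eps\to0$, we obtain $\int_{Q_d}|u/\rho|^p\ge c\lambda^{p/k}d^{\frac1\alpha-\frac{p(a-1)}k}$. If $a>1+\frac k{\alpha p}$, this is unbounded as $d\to0$. By Hardy's inequality, $u\notin W_0^{1,p}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexist}]
Let $u$ be a weak solution to \eqref{KPZ}. In this proof the constants may also depend on $b_1$.

\medbreak\noindent(i) By Lemma \ref{moll} and (S1),
\[
\Delta u\ge\tfrac12\big(b_1^{1/k}|\nabla u|^{q/k}+\lambda^{1/k}f^{1/k}\big)
\]
in the sense of distributions. As in \cite{AFLY}, we test with a power of a cut-off function, namely $\phi^{q/(q-k)}$ with $0\le\phi\in C_c^\infty(\Omega)$. Young's inequality gives
\[
\lambda^{1/k}\int_\Omega f^{1/k}\phi^{\frac q{q-k}}\le C\int_\Omega|\nabla\phi|^{\frac q{q-k}} .
\]
Choosing $\phi$ with $f\phi\not\equiv0$, we obtain an upper bound for $\lambda$.

\medbreak\noindent(ii) Since $m<m_\star$, we can choose $a$ such that
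\[
\max\Big\{\frac q{q-k},\,1+\frac k{\alpha qm}\Big\}<a<\frac1{\alpha m}.
\]
Take $f=f_a\in L^m(\Omega)$. Lemma \ref{cap} shows that $u\notin W_0^{1,qm}(\Omega)$, which is the first assertion.

Assume now that $q\ge k+1$, so that $\kappa:=\frac1{q-k}\le1$. We show that the bound \eqref{tau} propagates towards the boundary. By Lemma \ref{moll} and Jensen's inequality,
\begin{equation}\label{sub}
F_k[u_\eps]\ge b_1|\nabla u_\eps|^q\qquad\text{in }\{\delta>\eps\}.
\end{equation}
Let $d$ be small, $\tau:=\tau_d$ and $0<d'<d$. For a constant $\Lambda$ to be chosen, define
\[
G(y):=\Lambda y^{-\kappa}+\frac\tau{4d},\qquad\phi(x):=\int_{\rho(x)-d'}^dG(y)\,dy+\tau\Big(\frac{|x|^2}d-1\Big)
\]
in the region $D:=\{x\in\Omega:d'<\rho<d,\ |x|^2<d\}$.

We claim that $u_\eps\le\phi$ in $D$ for small $\eps$. Otherwise $u_\eps-\phi$ has a positive maximum in $\overline D$. It is not attained where $\rho=d$, by \eqref{tau}, nor where $|x|^2=d$, since there $\phi\ge0$. It is not attained at the remaining points with $\rho=d'$ either. Indeed, there $\phi=+\infty$ if $\kappa=1$, while the derivative of $\phi$ along $\nabla\rho$ is $-\infty$ if $\kappa<1$.

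The maximum is therefore interior. At that point, write $G$ and $G'$ for the values at $y=\rho-d'$. Since $\tau/d\le4G$, for small $d$ we have
\[
|\nabla u_\eps|=|\nabla\phi|\ge cG-8\sqrt d\,G\ge\frac c2G,\qquad D^2u_\eps\le D^2\phi\le CG\,I+|G'|\,\nabla\rho\otimes\nabla\rho .
\]
Moreover, $|G'|\le G/y$ and $1\le1/y\le(G/\Lambda)^{q-k}$. Hence \eqref{sub} and (S4) give
\[
G^q\le C\big(G^k+G^{k-1}|G'|\big)\le C\Lambda^{k-q}G^q .
\]
This is false if $\Lambda$ is large, independently of $d$, $d'$ and $\eps$. The claim is proved.

We let $\eps\to0$ and then $d'\to0$. Fix an integer $n\ge2$ with $n(q-1)>q+N$, and consider
\[
Z_d:=\{x\in\Omega:d^n\le\rho\le2d^n,\ |x|^2\le d/4\},\qquad |Z_d|\ge c\,d^{\,n+(N-1)/2}.
\]
Since $y^{-\kappa}\le d^{1-\kappa}/y$ for $y\le d$, the claim gives
\[
u\le\Lambda n\,d^{1-\kappa}\log(1/d)-\tau_d/2\qquad\text{a.e.\ in }Z_d .
\]
Our choice of $a$ ensures that $(a-1)/k>\kappa$. Thus $u\le-\tau_d/4\le-d$ in $Z_d$ for small $d$, and
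\[
\int_{Z_d}|u/\rho|^q\ge c\,d^{\,q+(N-1)/2-n(q-1)}\longrightarrow\infty\qquad\text{as }d\to0 .
\]
By Hardy's inequality, this contradicts $u\in W_0^{1,q}(\Omega)$.
\end{proof}

It remains to show that Theorem \ref{main} is optimal.

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) If $p>p(m)$, we can choose $a$ with $1+\frac k{\alpha p}<a<\frac1{\alpha m}$. By Lemma \ref{cap}, $g=f_a$ has the required properties.

\medbreak\noindent(ii) We may assume that $\gamma<\nu\le1$. The solution will be built by increasing the slope at the origin by $1/j$ on a sequence of nested caps. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$, and recall that $|\nabla\chi|^2\le C\chi$. For $j\ge1$ and a small constant $c_0>0$, set
\[
s_j:=\frac1j,\qquad r_j:=2^{-j},\qquad d_j:=\frac{c_0r_j^2}{s_j},\qquad\chi_j:=\chi(\cdot/r_j),\qquad e_j:=e^{-\rho/d_j}.
\]
Define
\[
u_n:=-\rho-\sum_{j=1}^ns_jd_j\chi_j(1-e_j),\qquad L_n:=1+\sum_{j=1}^ns_j\chi_je_j,\qquad H_n:=\sum_{j=1}^n\frac{s_j}{d_j}\chi_je_j .
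\]
Then $u_n\in C^\infty(\overline\Omega)$, $u_n=0$ on $\partial\Omega$, and
\[
D^2u_n=-L_nD^2\rho+H_n\nabla\rho\otimes\nabla\rho-\sum_{j=1}^n\Big(s_je_j(\nabla\chi_j\otimes\nabla\rho+\nabla\rho\otimes\nabla\chi_j)+s_jd_j(1-e_j)D^2\chi_j\Big).
\]
The $j$-th term of the last sum vanishes outside $A_j:=\{r_{j+1}\le|x|<r_j\}$, and these annuli are disjoint. By Young's inequality and $|\nabla\chi_j|^2\le Cr_j^{-2}\chi_j$, its quadratic form is bounded in absolute value by
\[
\frac{s_j}{d_j}\chi_je_j(\nabla\rho\cdot\xi)^2+C\frac{s_jd_j}{r_j^2}|\xi|^2=\frac{s_j}{d_j}\chi_je_j(\nabla\rho\cdot\xi)^2+Cc_0|\xi|^2 .
\]
Choosing $c_0$ so that $Cc_0\le\theta$, we obtain
\[
-L_nD^2\rho-\theta I\le D^2u_n\le CL_nI+2H_n\nabla\rho\otimes\nabla\rho .
\]
By \eqref{rho}, $u_n$ is admissible. Writing $L$ and $H$ for the increasing limits of $L_n$ and $H_n$, we get from (S4) that
\[
0<F_k[u_n]\le C\big(L^k+L^{k-1}H\big)=:\overline g .
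\]

We claim that $\overline g\in L^{1/\alpha,\nu}(\Omega)$. Since $L\le C\log(i+1)$ in $A_i$, the function $L^k$ belongs to every $L^p(\Omega)$ with $p<\infty$. Next, let $b_j:=L^{k-1}\chi_je_j$ and $V_j:=r_j^{N-1}d_j$. We have $\int_{\Omega\cap B_r}e_j\le Cr^{N-1}d_j$ for all $r>0$. Summing over the annuli $A_i$ with $i\ge j$, we find
\[
\|b_j\|_{L^p}\le C\log^{k-1}(j+1)\,V_j^{1/p}\qquad\text{for }p=1\text{ and }p=N.
\]
Since $b_j^{**}(y)\le y^{-1/p}\|b_j\|_{L^p}$ and $1<1/\alpha<N$, it follows that $\|b_j\|_{L^{1/\alpha,\nu}}\le C\log^{k-1}(j+1)V_j^\alpha$. By the definition of $d_j$, we have $\frac{s_j}{d_j}V_j^\alpha=Cs_j^{2-\alpha}=Cj^{-1/\gamma}$. Therefore
\[
\|L^{k-1}H\|_{L^{1/\alpha,\nu}}^\nu\le C\sum_{j\ge1}\log^{(k-1)\nu}(j+1)\,j^{-\nu/\gamma}<\infty,
\]
because $\nu>\gamma$. This proves the claim.

The sequence $u_n$ decreases uniformly to a function $u$, and it is eventually constant on each compact subset of $\Omega$. By dominated convergence, $F_k[u_n]\to g:=F_k[u]\le\overline g$ in $L^1(\Omega)$. Hence $g\in L^{1/\alpha,\nu}(\Omega)$ and $u=\G[g]$. Finally, for every $n$,
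\[
\liminf_{\Omega\ni x\to0}\frac{-u(x)}{\rho(x)}\ge\lim_{\Omega\ni x\to0}\frac{-u_n(x)}{\rho(x)}=1+\sum_{j=1}^n\frac1j .
\]
Thus $u/\delta$ is unbounded, and so is $\nabla u$.
\end{proof}

\end{document}
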